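\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Hn}{\mathcal H^{n}}
\newcommand{\one}{\mathbf 1}

\title{Splitting and connectedness of generalized minimizers\\ for the capillarity energy outside convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nani and Vincini proved that the volume-constrained infimum of the capillarity energy outside a closed convex set $C\subset\R^N$ is realized by finitely many droplets, some of which may sit on limits of $C$ at infinity. They left open whether there is always just one droplet.

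We show that, for every obstacle, volume and adhesion coefficient $\lambda$, at most one connected droplet lies at infinity. For $\lambda\le\lambda_N^-$ the whole configuration is a single connected droplet. The threshold $\lambda_N^-$ is explicit, nonnegative for $N\le5$, and tends to $0$ as $N\to\infty$. In particular, isoperimetric sets outside convex bodies of $\R^3$, $\R^4$ and $\R^5$ are connected.

In general the answer is negative. For $\lambda\ge\lambda_N^+$, where $\lambda_N^+\to0$ as well, there are compact obstacles for which all minimizers of a certain volume are disconnected. For $N\ge3$ and $\lambda$ close to $1$, the liquid may be forced to split between the obstacle and infinity.
\end{abstract}

\tableofcontents

\section{Introduction}

A liquid at rest on a solid takes a shape that balances the area of its free surface against the area that it wets. We refer to \cite{Finn} for the classical theory, and to \cite{Maggi} for its formulation among sets of finite perimeter. Here the solid is a closed convex set $C$ with $\emptyset\ne C\neq\R^N$ and $N\ge2$, which we call an \emph{obstacle}. When $C$ has nonempty interior, the energy of a set $E\subset\R^N\setminus C$ is
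\[
\F_C(E)=P(E;\R^N\setminus C)-\lambda\,\mathcal H^{N-1}(\partial^*E\cap\partial C),
\]
where $\lambda\in(-1,1)$ is the adhesion coefficient. Lower dimensional obstacles are treated in \eqref{eq:energy}. The associated isoperimetric profile is
\[
I_C(v)=\inf\{\F_C(E):\ E\subset\R^N\setminus C,\ |E|=v\}.
\]
The purpose of this paper is to understand into how many pieces an optimal configuration can break, and where these pieces can be.

\paragraph{Background.}
Among all obstacles, the half-space has the lowest profile. This was proved by Choe, Ghomi and Ritor\'e \cite{CGR} for $\lambda=0$, and by Fusco, Julin, Morini and Pratelli \cite{FJMP} for every $\lambda$. If $C$ is unbounded, $I_C(v)$ need not be attained. Existence for obstacles ending in a semi-cylinder is due to Fonseca, Fusco, Leoni and Morini \cite{FFLM}. The general case was recently treated by Nani and Vincini \cite{NV}, in the spirit of Nardulli \cite{Nardulli} and of Leonardi, Ritor\'e and Vernadakis \cite{LRV}, by means of the following notions.

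An \emph{asymptotic cylinder} of $C$ is a Kuratowski limit of sets $C-x_j$, with $x_j\in C$ and $|x_j|\to\infty$. We denote by $\mathcal K(C)$ the family of the asymptotic cylinders other than $\R^N$.

\begin{definition}[\cite{NV}]
An \emph{asymptotic configuration} for $C$ of \emph{length} $k\ge0$ consists of $\mathbf C=(C_0,\dots,C_k)$ and $\mathbf E=(E_0,\dots,E_k)$. Here $C_0=C$, each $E_j\subset\R^N\setminus C_j$ has finite perimeter, and for $j\ge1$ we require $C_j\in\mathcal K(C)$ and $|E_j|>0$. Its volume is $\sum_j|E_j|$ and its energy is $\sum_j\F_{C_j}(E_j)$. A \emph{generalized minimizer} is a configuration of least energy among those with the same volume.
\end{definition}

The main theorem of \cite{NV} says that generalized minimizers exist for every volume $v$ and have energy $I_C(v)$. Their length, and the total number of their connected components, are bounded there by a non-explicit constant depending on $N$ and $\lambda$. They are shown to be connected when the volume is small or large, and when the asymptotic dimension of $C$, introduced in \cite{FMMN}, is at least $N-1$; see \cite[Proposition 6.2 and Theorem 6.8]{NV}. Connectedness in the remaining cases is left open. For $\lambda=0$ and $C$ smooth and compact, connectedness in the plane is observed by M\"ader-Baumdicker, Neumayer, Park and Rupflin \cite{MNPR}, who point out that it is unknown in higher dimensions. Outside a ball, stable capillary hypersurfaces were classified by Wang and Xia \cite{WX}.

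\emph{Inside} a convex body, and for $\lambda=0$, connectedness of minimizers and concavity of the profile follow from the second variation formula; see Sternberg and Zumbrun \cite{SZ}, and \cite{RV,LRV} for unbounded bodies. That argument does not carry over to the exterior problem, because the curvature of the obstacle enters the formula with the opposite sign.

\paragraph{Main results.}
Our first result replaces the finitely many droplets at infinity of \cite{NV} by at most one, with no further assumption. Define the \emph{profile at infinity} by
\[
I_C^\infty(v)=\inf_{K\in\mathcal K(C)}I_K(v),
\]
with $I_C^\infty=+\infty$ if $\mathcal K(C)=\emptyset$.

\begin{theorem}\label{thm:one}
Let $C\subset\R^N$ be an obstacle and $\lambda\in(-1,1)$. Every generalized minimizer for $C$ has length at most one, and if the length is one then $E_1$ is connected. Moreover, $I^\infty_C$ is concave whenever $\mathcal K(C)\neq\emptyset$.
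\end{theorem}

We call a generalized minimizer \emph{connected} if exactly one of its entries is nonempty and this entry is connected. Set
\[
\lambda_2^-=0.64,\qquad\lambda_3^-=0.39,\qquad\lambda_4^-=0.18,\qquad\lambda_5^-=0,\qquad
\lambda_N^-=-\sqrt{1-N^{-4/N}}\quad\text{for }N\ge6 .
\]

\begin{theorem}\label{thm:connected}
Let $C\subset\R^N$ be an obstacle and $-1<\lambda\le\lambda_N^-$. Then $I_C(v)/v$ is strictly decreasing, and for every $v>0$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every generalized minimizer of volume $v$ is connected.
\item If $I_C(v)<I_C^\infty(v)$, then $I_C(v)$ is attained by a subset of $\R^N\setminus C$.
\item Every minimizing sequence for $I_C(v)$ has a subsequence which, after translations, converges in $L^1(\R^N)$ to a set of volume $v$.
\end{enumerate}
\end{theorem}

The theorem covers the relative isoperimetric problem, $\lambda=0$, for all $N\le5$. In $\R^3$ it covers every contact angle $\arccos\lambda$ of at least $68$ degrees. Some restriction on $\lambda$ is necessary, as the next result shows. Set
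\[
q_N=\frac{3N-1}{2N(N+1)}\in\Big(0,\frac12\Big),\qquad\lambda_N^+=2\sqrt{q_N(1-q_N)}\in(0,1).
\]

\begin{theorem}\label{thm:split}
\begin{enumerate}[label=(\alph*)]
\item Let $N\ge2$ and $\lambda_N^+\le\lambda<1$. There are a compact convex body $C\subset\R^N$ and $v>0$ such that every minimizer of volume $v$ has at least
\[
\max\big\{2,\ c_N(1-\lambda)^{-(N-1)/2}\big\}
\]
connected components, where $c_N>0$ depends only on $N$. For $N=3$, examples with at least two components exist for every $\lambda\in[4/5,1)$.
\item Let $N\ge3$ and let $\lambda$ be close enough to $1$. There are a convex body $C\subset\R^N$ and $v>0$ such that every generalized minimizer of volume $v$ has length one and $|E_0|>0$. For this obstacle $I_C(v)<I_C^\infty(v)$, and yet $I_C(v)$ is not attained.
\end{enumerate}
\end{theorem}

Part (a) answers the question of \cite{NV} in the negative, and shows that no bound on the number of components is uniform in $\lambda$. Part (b) shows that the two entries allowed by Theorem~\ref{thm:one} can both be needed. Since
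\[
\lambda_N^-\ge-2\sqrt{\frac{\log N}{N}},\qquad\lambda_N^+\le\sqrt{\frac6{N+1}},
\]
the two theorems are asymptotically sharp: for fixed $\lambda\ne0$ and $N$ large, connectedness holds for all obstacles and all volumes if and only if $\lambda<0$. We do not determine the exact threshold in a given dimension. In particular, the case $\lambda=0$, $N\ge6$ remains open.

Theorem~\ref{thm:one} is proved by comparing a droplet on a cylinder with its translates along the axis. For Theorem~\ref{thm:connected} we look at a local minimum point of $I_C(v)/v$. It produces a droplet which is stable with no volume constraint, and whose mean curvature equals its ratio of energy to volume. We exclude such droplets using only deformations that fix the obstacle pointwise. In this way the unfavourable boundary term never appears, and no regularity of $\partial C$ or of the contact line is needed. The examples rely on the pinning of a contact line at the edge of a facet, a familiar effect in capillarity; see for instance \cite{FFLM,DFM}.

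\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} states the results that we take from the literature, among them the existence theorem of \cite{NV}, and proves two formulas for the distance from the obstacle. Theorem~\ref{thm:one} is proved in Section~\ref{sec:infinity} and Theorem~\ref{thm:connected} in Section~\ref{sec:connected}. Section~\ref{sec:examples} contains the constructions for Theorem~\ref{thm:split}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}

\paragraph{Notation.}
We write $n=N-1$. The open unit ball is $B$, its volume is $\omega_N$, and $B^\lambda=\{x\in B:x_N>\lambda\}$. A convex body is an obstacle with nonempty interior. For sets of finite perimeter we follow \cite{AFP,Maggi}; in particular $\partial^*E$ is the reduced boundary and $\nu_E$ is the outer normal. Integrals over hypersurfaces are taken with respect to $\Hn$. Mean curvature is the sum of the principal curvatures.

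We shall use several times that, if $f(v)/v$ is strictly decreasing on $(0,\infty)$, then
\begin{equation}\label{eq:subadd}
f(v_1+\dots+v_m)<f(v_1)+\dots+f(v_m)\qquad\text{for }m\ge2\text{ and }v_1,\dots,v_m>0 .
\end{equation}

\paragraph{Capillarity energy.}
A \emph{droplet} outside $C$ is a set $E\subset\R^N\setminus C$ of finite volume and finite perimeter, not necessarily connected. If $\dim C=n$, let $E^\pm$ be the parts of $E$ on the two sides of the hyperplane containing $C$. The free area and the wet area of $E$ are
\[
\A_C(E)=P(E;\R^N\setminus C),\qquad
\W_C(E)=\begin{cases}P(E;C)&\text{if }\dim C=N,\\ P(E^+;C)+P(E^-;C)&\text{if }\dim C=N-1,\\ 0&\text{if }\dim C\le N-2.\end{cases}
\]
As in \cite{NV}, the energy is
\begin{equation}\label{eq:energy}
\F_C(E)=\A_C(E)-\lambda\,\W_C(E).
\end{equation}
The wet area is an integral of traces of $\one_E$, so it depends linearly on $\one_E$. The free area is submodular \cite[Lemma 12.22]{Maggi}. Therefore
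\begin{equation}\label{eq:submod}
\F_C(E\cup F)+\F_C(E\cap F)\le\F_C(E)+\F_C(F).
\end{equation}
By the divergence theorem, the cap $rB^\lambda$ resting on a flat surface has energy $\frac Nr|rB^\lambda|$. Its base has radius $r\sqrt{1-\lambda^2}$.

\begin{theorem}[{\cite[Theorem 1.1]{FJMP}}]\label{thm:FJMP}
Every droplet $E$ outside an obstacle $C$ satisfies $\F_C(E)\ge N|B^\lambda|^{1/N}|E|^{n/N}$.
\end{theorem}

\subsection{Generalized minimizers}

\begin{theorem}[{\cite[Theorem 1.3, Propositions 5.4 and 6.2]{NV}}]\label{thm:NV}
Let $C$ be an obstacle. For every $v>0$ there is a generalized minimizer of volume $v$. Each such minimizer has energy $I_C(v)$ and bounded entries. The function $I_C$ is continuous on $(0,\infty)$.
\end{theorem}

A droplet outside an asymptotic cylinder is itself a configuration, with $E_0=\emptyset$. Hence
\begin{equation}\label{eq:ICIK}
I_C\le I_K\qquad\text{for every }K\in\{C\}\cup\mathcal K(C).
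\end{equation}

An entry $E_j$ of a generalized minimizer minimizes the perimeter under volume-preserving perturbations compactly supported in $\R^N\setminus C_j$. We represent it by the set of its points of density one that lie outside $C_j$. By interior regularity (see \cite[Part III]{Maggi} and \cite[Remark 4.10]{NV}), this set is open. Apart from a relatively closed $\Hn$-null set, which is empty if $N\le7$, the set $\partial E_j\setminus C_j$ is a smooth hypersurface with $E_j$ on one side. Connectedness always refers to this representative. In particular, two droplets on opposite faces of a flat obstacle count as two components.

\begin{lemma}\label{lem:additive}
Suppose that an entry $E_j$ of a generalized minimizer is the disjoint union of two open sets $E'$ and $E''$. Then $E'$ and $E''$ are droplets, and $\F_{C_j}(E_j)=\F_{C_j}(E')+\F_{C_j}(E'')$.
\end{lemma}

\begin{proof}
The boundaries of $E'$ and $E''$ are contained in $\partial E_j$. This set has finite $\Hn$-measure, because $\partial E_j\cap C_j$ is a bounded subset of $\partial C_j$. So $E'$ and $E''$ have finite perimeter. Near each regular point of $\partial E_j\setminus C_j$, one of them coincides with $E_j$ and the other is empty. Thus the free areas add up. The wet areas add up by linearity.
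\end{proof}

\subsection{The distance from the obstacle}

Let $\pi$ be the nearest point projection onto an obstacle $C$, and set
\[
X(x)=x-\pi(x),\qquad d(x)=|X(x)| .
\]
The function $d$ is convex. Outside $C$ its gradient $\nabla d=X/d$ is locally Lipschitz. The characterization of the projection gives $(X(x)-X(y))\cdot(\pi(x)-\pi(y))\ge0$, that is,
\begin{equation}\label{eq:firm}
|X(x)-X(y)|^2\le(X(x)-X(y))\cdot(x-y).
\end{equation}
Almost everywhere outside $C$, the matrix $DX=\nabla d\otimes\nabla d+d\,D^2d$ is therefore symmetric with eigenvalues in $[0,1]$, and
\begin{equation}\label{eq:divX}
\operatorname{div}X=1+d\,\Delta d\ge1 .
\end{equation}
The idea of integrating $\Delta d$ to estimate the wet area appears in \cite[Remark 2.11]{NV}. We need a version that keeps all the terms.

\begin{lemma}\label{lem:distance}
Let $E$ be a droplet outside $C$, and set $\Sigma=\partial^*E\setminus C$ and $\zeta=\nu_E\cdot\nabla d$. Then
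\begin{equation}\label{eq:wet}
\W_C(E)+\int_E\Delta d\le\int_\Sigma\zeta .
\end{equation}
If $E$ is bounded, then also
\begin{equation}\label{eq:volume}
\int_E(1+d\,\Delta d)=\int_\Sigma\zeta\,d .
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ let $\eta_t=\min\{d/t,1\}$. The field $\eta_t\nabla d=X/\max\{d,t\}$ is bounded and Lipschitz on $\R^N$, and it vanishes on $C$. The divergence theorem gives
\begin{equation}\label{eq:GG}
\frac1t\,|E\cap\{d<t\}|+\int_E\eta_t\,\Delta d=\int_\Sigma\eta_t\,\zeta .
\end{equation}
For $E$ bounded and $t$ large, this is \eqref{eq:volume}.

As $t\to0$, the functions $\one_E\nabla\eta_t=D(\eta_t\one_E)-\eta_tD\one_E$ converge in distributions to the restriction of $D\one_E$ to $C$. By lower semicontinuity of the total variation,
\[
P(E;C)\le\liminf_{t\to0}\frac1t\,|E\cap\{d<t\}| .
\]
When $\dim C=n$, we apply this to $E^+$ and $E^-$ and add the results. In every case the right-hand side is at least $\W_C(E)$. Letting $t\to0$ in \eqref{eq:GG} proves \eqref{eq:wet}.
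\end{proof}

In particular we recover the known inequalities
\begin{equation}\label{eq:coercive}
\W_C(E)\le\A_C(E),\qquad\F_C(E)\ge\frac{1-\lambda}2\big(\A_C(E)+\W_C(E)\big)\ge\frac{1-\lambda}2P(E).
\end{equation}

\section{The isoperimetric profile at infinity}\label{sec:infinity}

Applying \eqref{eq:submod} to a set and one of its translates is a classical device; see for example \cite{CdlL}. When there is a continuous family of translations, it yields concavity.

\begin{lemma}\label{lem:concave}
Let $K$ be an obstacle and let $T\subset\R^N\setminus K$ be a Borel set with nonempty interior. Assume that both are invariant under all translations in a direction $e$. Then
\[
\psi(s)=\inf\{\F_K(G):\ G\subset T,\ |G|=s\}
\]
is concave on $(0,\infty)$, and $\psi(s)/s$ is strictly decreasing. The same is true for the infimum of any nonempty family of such functions.
\end{lemma}

\begin{proof}
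The function $\psi$ is finite, since $T$ contains a solid circular cylinder. Let $G\subset T$ be a droplet of volume $s$, and set $G_\tau=G+\tau e$. The function $\tau\mapsto|G_\tau\setminus G|$ is continuous, vanishes at $0$, and tends to $s$ as $\tau\to\infty$. Given $\delta\in(0,s)$, we can thus choose $\tau$ so that $|G\cup G_\tau|=s+\delta$ and $|G\cap G_\tau|=s-\delta$. By \eqref{eq:submod} and invariance,
\[
\psi(s+\delta)+\psi(s-\delta)\le\F_K(G)+\F_K(G_\tau)=2\F_K(G).
\]
Taking the infimum over $G$, we see that $\psi$ is midpoint concave. Being bounded from below, it is concave.

An infimum $f$ of such functions is again concave, and $f(s)/s\to\infty$ as $s\to0$ by Theorem~\ref{thm:FJMP}. Suppose that $f(s_1)/s_1\le f(s_2)/s_2$ for some $s_1<s_2$. The affine function $\ell$ that agrees with $f$ at $s_1$ and $s_2$ then satisfies $\ell(0)\le0$. By concavity $f\le\ell$ on $(0,s_1)$, so $f(s)/s$ is bounded near $0$. This is a contradiction.
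\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume $\mathcal K(C)\ne\emptyset$. Every asymptotic cylinder contains a line \cite[Lemma 3.1]{LRV}. Being closed and convex, it is invariant under translations along that line. Lemma~\ref{lem:concave}, with $T=\R^N\setminus K$, shows that $I^\infty_C$ is concave and satisfies \eqref{eq:subadd}.

Consider a generalized minimizer of length $k\ge1$, and let $u=\sum_{j\ge1}|E_j|$. We are free to replace $E_1,\dots,E_k$ by one droplet of volume $u$ outside any asymptotic cylinder. Therefore
\[
\sum_{j=1}^k\F_{C_j}(E_j)\le I_C^\infty(u).
\]
The left-hand side is at least $\sum_{j\ge1}I_C^\infty(|E_j|)$, so \eqref{eq:subadd} forces $k=1$. If $E_1$ were the disjoint union of two nonempty open sets $E'$ and $E''$, Lemma~\ref{lem:additive} would give $I_C^\infty(|E'|)+I_C^\infty(|E''|)\le I_C^\infty(u)$. This again contradicts \eqref{eq:subadd}.
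\end{proof}

\section{Connectedness of generalized minimizers}\label{sec:connected}

We begin by identifying the only obstruction to the monotonicity of $I_C(v)/v$. It is a local analogue of a Cheeger set.

\begin{definition}
A bounded droplet $E$ outside an obstacle $K$, with $|E|>0$, is a \emph{Cheeger droplet} if there are $H>0$ and $V>|E|$ such that
\begin{equation}\label{eq:cheeger}
\F_K(E)=H|E|,\qquad\F_K(F)\ge H|F|\quad\text{for every droplet $F$ with }|F|\le V .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:reduction}
If $I_C(v)/v$ is not strictly decreasing, then some $K\in\{C\}\cup\mathcal K(C)$ has a Cheeger droplet.
\end{lemma}

\begin{proof}
The function $g(v)=I_C(v)/v$ is positive and continuous, and it tends to $+\infty$ as $v\to0$. By assumption $g(v')\le g(V)$ for some $v'<V$. Hence the minimum $H$ of $g$ on $(0,V]$ is attained at some $v_0<V$. By \eqref{eq:ICIK}, the inequality in \eqref{eq:cheeger} holds for every $K\in\{C\}\cup\mathcal K(C)$.

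A generalized minimizer of volume $v_0$ satisfies
\[
\sum_j\big(\F_{C_j}(E_j)-H|E_j|\big)=0 .
\]
All the terms are nonnegative, so all of them vanish. Any nonempty entry is a Cheeger droplet.
\end{proof}

We exclude Cheeger droplets by two different arguments, according to the dimension. In both of them $d$ and $X$ refer to the obstacle $K$.

\subsection{Dimensions up to five}

\begin{proposition}\label{prop:low}
If $2\le N\le5$ and $\lambda\le\lambda_N^-$, then no obstacle has a Cheeger droplet.
\end{proposition}

\begin{proof}
Let $E$, $K$ and $H$ be as in \eqref{eq:cheeger}, and let $\Sigma$ and $\zeta$ be as in Lemma~\ref{lem:distance}. Set
\[
A=\A_K(E),\qquad\gamma=\frac1A\int_\Sigma\zeta^2 .
\]
By \eqref{eq:volume} we have $0<\gamma\le1$.

\medskip
\noindent\textbf{Step 1: the stability inequality.}
Perturbations compactly supported in $\R^N\setminus K$ do not change the wet area. By \eqref{eq:cheeger}, $E$ therefore minimizes $\A_K(\cdot)-H|\cdot|$ under all such perturbations of volume at most $V-|E|$. Since $N\le7$, we may take $E$ open, with $\Sigma=\partial E\setminus K$ a smooth hypersurface. The first variation shows that $\Sigma$ has mean curvature $H$. The second variation gives
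\[
\int_\Sigma|\nabla_\Sigma\varphi|^2\ge\int_\Sigma|\mathrm{II}|^2\varphi^2\ge\frac{H^2}n\int_\Sigma\varphi^2
\]
for every Lipschitz $\varphi$ with compact support in $\Sigma$, where $\mathrm{II}$ is the second fundamental form. There is no volume constraint, so $\varphi$ need not have zero mean.

As $E$ is bounded, we may take $\varphi=(d-\varepsilon)^+$. We have $|\nabla_\Sigma d|^2=1-\zeta^2$, so letting $\varepsilon\to0$ yields
\[
H^2\int_\Sigma d^2\le n(1-\gamma)A .
\]
Combining this with Lemma~\ref{lem:distance} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:key}
H|E|\le H\int_E(1+d\,\Delta d)=H\int_\Sigma\zeta\,d\le\sqrt{n\gamma(1-\gamma)}\,A,
\qquad\W_K(E)\le\sqrt\gamma\,A .
\end{equation}

\noindent\textbf{Step 2: the case $N\le4$.}
Write $\mu=\lambda_N^->0$. Since $A=H|E|+\lambda\W_K(E)\le H|E|+\mu\W_K(E)$, the estimates \eqref{eq:key} give, for every $a\in(0,1)$,
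\begin{align*}
1&\le\sqrt{n\gamma(1-\gamma)}+\mu\sqrt\gamma
\le a(1-\gamma)+\frac{n\gamma}{4a}+(1-a)+\frac{\mu^2\gamma}{4(1-a)}\\
&=1-\frac{\gamma}{4(1-a)}\Big[(1-a)\Big(4a-\frac na\Big)-\mu^2\Big].
\end{align*}
For $n=1,2,3$ choose $a=\frac34,\frac56,\frac{14}{15}$ respectively. Then $(1-a)(4a-n/a)$ takes the values
\[
\frac5{12}>0.64^2,\qquad\frac7{45}>0.39^2,\qquad\frac{109}{3150}>0.18^2 .
\]
The square bracket is thus positive. As $\gamma>0$, this is a contradiction.

\medskip
\noindent\textbf{Step 3: the case $N=5$.}
Now $\lambda\le0$, so $A\le H|E|$. On the other hand $\sqrt{4\gamma(1-\gamma)}\le1$. Equality therefore holds throughout the first chain in \eqref{eq:key}, and
\[
\Delta d=0\quad\text{a.e. in }E,\qquad H\int_\Sigma\zeta\,d=A .
\]
By convexity $D^2d=0$ a.e.\ in $E$, so $d$ is affine on each component of $E$. Every point of $\Sigma$ has a neighbourhood $U$ such that $E\cap U$ is connected. By continuity, $d$ and $\nabla d$ agree on $\Sigma\cap U$ with an affine function and its gradient. It follows that $\Delta_\Sigma d=-H\zeta$ on $\Sigma$. Multiplying by $(d-\varepsilon)^+$, integrating by parts and letting $\varepsilon\to0$, we find
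\[
(1-\gamma)A=H\int_\Sigma\zeta\,d=A .
\]
This contradicts $\gamma>0$.
\end{proof}

\subsection{Higher dimensions}

For $N\ge6$ the estimate \eqref{eq:key} is too weak. We compress the droplet towards the obstacle instead. This lowers its isoperimetric ratio by a definite amount, which is impossible when Theorem~\ref{thm:FJMP} is close to the Euclidean isoperimetric inequality.

\begin{lemma}\label{lem:compress}
Let $N\ge3$, and let $E$ be a bounded droplet outside $K$ with $|E|>0$. For $s>-1$ set $\Phi_s=\mathrm{id}+sX$ and $E_s=\Phi_s(E)$. Then $E_s$ is a droplet outside $K$, and $|E_s|\to|E|$ as $s\to0$. Moreover, there are $\alpha\ge0$ and $b\ge1$ such that, for all $s>-1$,
\begin{equation}\label{eq:compress}
|E_s|\ge(1+bs)|E|,\qquad\F_K(E_s)\le\F_K(E)+\alpha\,\frac{(1+s)^n-1}n .
\end{equation}
\end{lemma}

\begin{proof}
We have $\pi\circ\Phi_s=\pi$ and $X\circ\Phi_s=(1+s)X$. Hence $\Phi_s$ is a bi-Lipschitz map of $\R^N$ onto itself, whose inverse is $\Phi_{s'}$ with $(1+s)(1+s')=1$. It fixes $K$ pointwise. If $\dim K=n$, it also preserves each side of the hyperplane containing $K$.

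Bi-Lipschitz maps preserve points of density $0$ and $1$, and so they send essential boundaries to essential boundaries. By Federer's theorem, $E_s$ is a droplet with
\[
\W_K(E_s)=\W_K(E),\qquad\A_K(E_s)=\Hn(\Phi_s(\Sigma)),\qquad\text{where }\Sigma=\partial^*E\setminus K .
\]

The volume $|E_s|=\int_E\det(\mathrm{Id}+sDX)$ is a polynomial in $s$. The eigenvalues of $DX$ lie in $[0,1]$, so $\det(\mathrm{Id}+sDX)\ge1+s\operatorname{div}X$ for $s>-1$. This proves the first inequality with $b=|E|^{-1}\int_E\operatorname{div}X$, and $b\ge1$ by \eqref{eq:divX}.

At $\Hn$-a.e.\ $x\in\Sigma$, the Lipschitz map $X$ has a tangential differential $L:T_x\Sigma\to\R^N$; see \cite[Chapter 11]{Maggi}. Let $S$ be the symmetric operator on $T_x\Sigma$ defined by $S\tau\cdot\tau=L\tau\cdot\tau$. By \eqref{eq:firm} we have $|L\tau|^2\le S\tau\cdot\tau$. Hence $0\le S\le\mathrm{Id}$ and
\[
|\tau+sL\tau|^2\le|\tau|^2+(2s+s^2)\,S\tau\cdot\tau .
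\]
Put $p=\frac1n\operatorname{tr}S\in[0,1]$. By the arithmetic-geometric mean inequality, and then by the convexity of $t\mapsto t^{n/2}$, the tangential Jacobian of $\Phi_s$ is at most
\[
\big(1-p+p(1+s)^2\big)^{n/2}\le1-p+p(1+s)^n .
\]
The area formula now gives the second inequality, with $\alpha=\int_\Sigma\operatorname{tr}S$.
\end{proof}

\begin{proposition}\label{prop:high}
Let $N\ge3$. If some obstacle has a Cheeger droplet, then
\begin{equation}\label{eq:theta}
\vartheta\coloneqq\frac{|B^\lambda|}{\omega_N}\le\exp\Big(-\frac1{2n^2}\Big).
\end{equation}
In particular, there are no Cheeger droplets when $\lambda\le-\sqrt{1-N^{-4/N}}$.
\end{proposition}

\begin{proof}
Let $E$, $K$ and $H$ be as in \eqref{eq:cheeger}, and apply Lemma~\ref{lem:compress}. For small $s>0$,
\[
\F_K(E)+\alpha\,\frac{(1+s)^n-1}n\ge\F_K(E_s)\ge H|E_s|\ge(1+bs)\F_K(E).
\]
Dividing by $s$ and letting $s\to0$, we get $\alpha\ge b\,\F_K(E)$.

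Now let $t=n^{-2}$ and $s=t/b\in(0,1)$. We have $1-(1-s)^n\ge ns-\binom n2s^2$ and $bs^2\le t^2$. So \eqref{eq:compress}, applied with $-s$, gives
\[
|E_{-s}|\ge(1-t)|E|,\qquad\F_K(E_{-s})\le\Big(1-t+\frac{N-2}2\,t^2\Big)\F_K(E).
\]
Testing \eqref{eq:cheeger} with a ball of volume $|E|$ away from $K$ shows that $\F_K(E)\le N\omega_N^{1/N}|E|^{n/N}$. By Theorem~\ref{thm:FJMP}, it follows that
\[
\F_K(E_{-s})\ge\vartheta^{1/N}N\omega_N^{1/N}|E_{-s}|^{n/N}\ge\vartheta^{1/N}(1-t)^{n/N}\F_K(E).
\]
We compare the two bounds and use $1-t=N(N-2)\,t$. The result is
\[
\vartheta\le(1-t)\Big(1+\frac{(N-2)t^2}{2(1-t)}\Big)^N=(1-t)\Big(1+\frac t{2N}\Big)^N\le e^{-t/2},
\]
which is \eqref{eq:theta}.

For $\lambda<0$, the set $B\setminus B^\lambda$ is contained in a half-ball of radius $\sqrt{1-\lambda^2}$ centred at $\lambda e_N$. If $\lambda\le-\sqrt{1-N^{-4/N}}$, we therefore have
\[
\vartheta\ge1-\frac12(1-\lambda^2)^{N/2}\ge1-\frac1{2N^2}>1-\frac1{2n^2+1}\ge\exp\Big(-\frac1{2n^2}\Big),
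\]
and \eqref{eq:theta} fails.
\end{proof}

\subsection{Consequences for minimizers and minimizing sequences}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
By Lemma~\ref{lem:reduction} and Propositions~\ref{prop:low} and~\ref{prop:high}, $I_C(v)/v$ is strictly decreasing. Hence $I_C$ satisfies \eqref{eq:subadd}.

Suppose that a generalized minimizer of volume $v$ is not connected. By Lemma~\ref{lem:additive}, its energy is the sum of the energies of $m\ge2$ droplets of positive volumes $v_1,\dots,v_m$, with $\sum_iv_i=v$. Each of them lies outside $C$ or outside an asymptotic cylinder. By \eqref{eq:ICIK} we get $I_C(v)\ge\sum_iI_C(v_i)$, contrary to \eqref{eq:subadd}. This proves (a).

If $I_C(v)<I^\infty_C(v)$, the only nonempty entry must be $E_0$. This proves (b).

Part (c) follows from strict subadditivity by the concentration-compactness argument of Lions \cite{Lions}. Let $|F_j|=v$ and $\F_C(F_j)\to I_C(v)$. The perimeters of the $F_j$ are bounded by \eqref{eq:coercive}. Consequently each $F_j$ meets some unit cube in a set whose measure is bounded away from zero; see \cite[Lemma 4.5]{NV}. Along a subsequence, and for suitable points $x_j$, the sets $F_j-x_j$ converge in $L^1_{\rm loc}$ to a set $E$ with $0<|E|\le v$.

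Suppose that $|E|<v$. Choose $R_j\to\infty$ so slowly that $(F_j-x_j)\triangle E$ has vanishing measure in $\{|x|<R_j+1\}$. By the coarea formula, we can cut $F_j$ along a sphere $\{|x-x_j|=r_j\}$, with $R_j<r_j<R_j+1$, in such a way that the total free area increases by $o(1)$. The volumes of the two pieces tend to $|E|$ and $v-|E|$. Since $I_C$ is continuous, we obtain $I_C(|E|)+I_C(v-|E|)\le I_C(v)$, contrary to \eqref{eq:subadd}. So $|E|=v$, and the convergence holds in $L^1(\R^N)$.
\end{proof}

\begin{remark}
If $C$ contains a line, then $I_C(v)/v$ is strictly decreasing by Lemma~\ref{lem:concave}. In this case the conclusions of Theorem~\ref{thm:connected} hold for all $N\ge2$ and all $\lambda\in(-1,1)$.
\end{remark}

\section{Disconnected minimizers}\label{sec:examples}

Both obstacles are obtained by slicing caps off a convex body $D$. The liquid then prefers to refill the caps rather than to leave $D$. The cost of leaving $D$ is measured by
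\[
\mathcal E_D(G)=\A_D(G)-\W_D(G)\ge0 .
\]

\begin{lemma}\label{lem:cut}
Let $C\subset D$ be convex bodies and let $F$ be a droplet outside $C$. Then
\[
\F_C(F)\ge\F_C(F\cap D)+\mathcal E_D(F\setminus D).
\]
\end{lemma}

\begin{proof}
Let $f^+$ and $f^-$ be the outer and inner traces of $\one_F$ on $\partial D$. Then
\begin{align*}
\A_C(F)-\A_C(F\cap D)&=\A_D(F\setminus D)+\int_{\partial D\setminus C}\big(|f^+-f^-|-f^-\big),\\
\W_C(F)-\W_C(F\cap D)&=\int_{\partial D\cap C}f^+ .
\end{align*}
The claim follows because $|f^+-f^-|-f^-\ge-f^+$, $\lambda<1$, and $\W_D(F\setminus D)=\int_{\partial D}f^+$.
\end{proof}

\subsection{Many droplets on a compact obstacle}

Let $h\in(0,1)$, and let $u_1,\dots,u_k$ be unit vectors such that the caps $S_j=\{x\in\overline B:x\cdot u_j>h\}$ have pairwise disjoint closures. Then
\[
C=\overline B\setminus(S_1\cup\dots\cup S_k)
\]
is a compact convex body. The volume of a cap and the area of its base are
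\[
m=\omega_n\int_h^1(1-t^2)^{n/2}\,dt,\qquad\varsigma=\omega_n(1-h^2)^{n/2}.
\]

\begin{proposition}\label{prop:caps}
Assume that
\begin{equation}\label{eq:capcondition}
(\lambda-h)\,\frac\varsigma m>1+\frac n{2N}\,\frac{km}{\omega_N}.
\end{equation}
Then there is $v>0$ such that $I_C(v)$ is attained, and every minimizer lies in $\bigcup_jS_j$ and meets each $S_j$ in positive measure. In particular, every minimizer has at least $k$ connected components.
\end{proposition}

\begin{proof}
Let $H_*$ be the infimum of $\F_C(G)/|G|$ over the droplets $G\subset S_j$ with $|G|>0$. By congruence it does not depend on $j$. Along a minimizing sequence, the perimeters are bounded by \eqref{eq:coercive}, and the volumes stay away from zero by Theorem~\ref{thm:FJMP}. The energy outside a compact obstacle is lower semicontinuous in $L^1$ \cite[Proposition 2.13]{NV}. Hence the optimal sets form a nonempty family which is compact in $L^1$. Let $v_*\le m$ be the largest of their volumes, and set $v=kv_*$. Placing an optimal set of volume $v_*$ in each cap gives a droplet of volume $v$ and energy $H_*v$.

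The divergence theorem for the field $x$ gives $Nm=\A_C(S_j)-h\varsigma$. By \eqref{eq:capcondition},
\[
H_*\le\frac{\F_C(S_j)}m=N-(\lambda-h)\frac\varsigma m<n-\frac n{2N}\,\frac{km}{\omega_N}\eqqcolon\beta .
\]
Let $F$ be any droplet of volume $v$, and set $t=|F\setminus\overline B|\le km$. By the Euclidean isoperimetric inequality and Taylor's formula,
\[
\mathcal E_{\overline B}(F\setminus\overline B)=P(F\cup B)-P(B)\ge N\omega_N\Big[\Big(1+\frac t{\omega_N}\Big)^{n/N}-1\Big]\ge nt-\frac n{2N}\,\frac{t^2}{\omega_N}\ge\beta t .
\]
Lemma~\ref{lem:cut} then yields
\[
\F_C(F)\ge\sum_{j=1}^k\F_C(F\cap S_j)+\beta t\ge H_*v+(\beta-H_*)\,t .
\]
Thus $I_C(v)=H_*v$. If $F$ is a minimizer, then $t=0$, and each $F\cap S_j$ is either null or optimal for $H_*$. In both cases $|F\cap S_j|\le v_*$. These $k$ volumes add up to $kv_*$, so they all equal $v_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}(a)]
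We have $km<\omega_N$ and
\[
m\le\frac{\omega_n}h\int_h^1t\,(1-t^2)^{n/2}\,dt=\frac{1-h^2}{(N+1)h}\,\varsigma .
\]
So \eqref{eq:capcondition} holds, whatever $k$ is, as soon as $h(\lambda-h)\ge q_N(1-h^2)$. This condition can be written as
\[
\lambda\ge\phi(h)\coloneqq(1-q_N)h+\frac{q_N}h .
\]
Let $h_N=\sqrt{q_N/(1-q_N)}<1$. On $[h_N,1]$ the function $\phi$ is convex and increases from $\lambda_N^+$ to $1$. Given $\lambda\in[\lambda_N^+,1)$, choose $h\in[h_N,1)$ with $\phi(h)=\lambda$. By convexity,
\[
1-h\le\frac{1-h_N}{1-\lambda_N^+}\,(1-\lambda).
\]
The caps thus have angular radius $\delta=\arccos h$ at most a dimensional constant times $\sqrt{1-\lambda}$. We may take as $u_j$ two antipodal points. We may also take a maximal $3\delta$-separated subset of the sphere, which has at least $c_N(1-\lambda)^{-n/2}$ elements. Proposition~\ref{prop:caps}, applied to the larger of these two families, proves the first assertion.

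Finally, let $N=3$, $k=2$ and $h=1/3$. Then $\varsigma/m=18/7$ and $2m/\omega_3=14/27$. For $\lambda\ge4/5$ the left-hand side of \eqref{eq:capcondition} is at least $6/5$, while the right-hand side is $95/81<6/5$.
\end{proof}

\subsection{Splitting between the obstacle and infinity}

For an unbounded body $D$, the next estimate takes the place of the isoperimetric inequality in the previous proof.

\begin{lemma}\label{lem:meanconvex}
Let $D$ be a convex body whose distance function satisfies $\Delta d\ge1/3$ a.e.\ in $\{0<d<1\}$. Then every droplet $G$ outside $D$ with $|G|\le v$ satisfies
\[
\mathcal E_D(G)\ge\beta(v)|G|,\qquad\text{where }\beta(v)=\Big(3+\frac{7v^{1/N}}{N\omega_N^{1/N}}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Write $\varepsilon=\mathcal E_D(G)$. By \eqref{eq:wet} we have $\int_G\Delta d\le\varepsilon$, so $|G\cap\{d<1\}|\le3\varepsilon$. By the coarea formula there is $\tau\in(0,1)$ such that $P(G;\{d=\tau\})=0$ and the slice of $G$ on $\{d=\tau\}$ has area at most $3\varepsilon$. The first inequality in \eqref{eq:coercive}, applied to $G\cap\{d<\tau\}$, gives
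\[
\W_D(G)\le P(G;\{0<d<\tau\})+3\varepsilon .
\]
Hence $P(G;\{d>\tau\})\le4\varepsilon$, and the set $G'=G\cap\{d>\tau\}$ has $P(G')\le7\varepsilon$. By the isoperimetric inequality,
\[
|G'|\le v^{1/N}|G'|^{n/N}\le\frac{7v^{1/N}}{N\omega_N^{1/N}}\,\varepsilon .
\]
The claim follows from $|G|\le3\varepsilon+|G'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}(b)]
The obstacle will be a tapered rod with a wide facet at its end and a narrow facet along its side.

\medskip
\noindent\textbf{Step 1: the obstacle.}
Write $x=(x',x_N)$ and $x'=(x_1,y)$, with $y\in\R^{N-2}$. Let $w=1/(3N)$, $h=\sqrt{1-w^2}$ and $\rho(t)=t/(1+t)$. Define
\begin{align*}
D&=\{x_N\ge0,\ |x'|\le\rho(x_N)\},& C&=D\cap\{x_N\ge1\}\cap\{x_1\le h\},\\
Q&=\{|x'|\le1\},& Z&=Q\cap\{x_1\le h\}.
\end{align*}
These four sets are convex bodies. Since $\rho$ increases to $1$, the asymptotic cylinders of $C$ are translates of $Z$, and $Z$ is one of them. The set $D\setminus C$ is the union of
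\[
S_0=D\cap\{x_N<1\}\qquad\text{and}\qquad S_1=D\cap\{x_1>h\},
\]
which are at positive distance because $\rho(1)=1/2<h$. Let $T=Q\setminus Z$, and let $\sigma$ be the $\Hn$-measure of its cross-section. We have $S_1\subset T\subset\{|y|<w\}$. A droplet $G\subset S_1$ wets only the hyperplane $\{x_1=h\}$, and $\F_C(G)=\F_Z(G)$.

Both $D$ and $Q$ satisfy the hypothesis of Lemma~\ref{lem:meanconvex}. Indeed, their distance functions are convex and depend only on $r=|x'|$ and $x_N$. Since $N\ge3$, this gives $\Delta d\ge\partial_rd/r$ almost everywhere. If the nearest point is the vertex of $D$, then $\partial_rd/r=1/d$. Otherwise $\partial_rd\ge1/\sqrt2$, because $0\le\rho'\le1$, and $r\le1+d$. In either case $\Delta d\ge1/3$ when $0<d<1$.

Set
\[
\theta=\sqrt{1-\lambda^2},\qquad M=\omega_N+2N\sigma,\qquad v=|S_0|+\frac M\theta .
\]
As $\lambda\to1$, the number $\beta=\beta(v)$ is of order $\theta^{1/N}$. We may therefore assume that
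\begin{equation}\label{eq:choice}
\lambda>h,\qquad\frac{N\theta}w<\beta .
\end{equation}

\noindent\textbf{Step 2: the profile of the lateral facet.}
Let $\psi(s)=\inf\{\F_Z(G):G\subset T,\ |G|=s\}$, with $\psi(0)=0$. By Lemma~\ref{lem:concave}, $\psi$ is concave and $\psi(s)/s$ is strictly decreasing. We claim that
\begin{align}
\psi(s)-\psi(s')&\ge\frac\theta w\,(s-s')&&\text{for }0\le s'<s,\label{eq:psi1}\\
\psi(s)&<\beta s&&\text{for }s\ge\omega_N,\label{eq:psi2}\\
2\psi(s)&\le\psi(2s)+2\sigma&&\text{for }s>0.\label{eq:psi3}
\end{align}

The unit vector field $z=\big(\sqrt{1-\theta^2|y|^2/w^2},\ \theta y/w,\ 0\big)$ is smooth near $\overline T$. On $\overline T$ it satisfies $z_1\ge\lambda$ and $\operatorname{div}z=(N-2)\theta/w\ge\theta/w$. By the divergence theorem, $\psi(s)\ge\theta s/w$ for all $s$. A concave function on $[0,\infty)$ with this lower bound has all its slopes at least $\theta/w$. This proves \eqref{eq:psi1}.

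Next, place a copy of $\frac w\theta B^\lambda$ on the disk $\overline B\cap\{x_1=h\}$, which has radius $w$. By \eqref{eq:choice} we have $w/\theta>1$, so this copy lies in $B\cap\{x_1>h\}\subset T$. Its volume is less than $\omega_N$, and its ratio of energy to volume is $N\theta/w<\beta$. The monotonicity of $\psi(s)/s$ gives \eqref{eq:psi2}.

To obtain \eqref{eq:psi3}, cut a competitor of volume $2s$ into two parts of equal volume by a hyperplane orthogonal to $e_N$. This adds at most $2\sigma$ to the free area.

\medskip
\noindent\textbf{Step 3: some liquid stays on $C$.}
Let $F$ be a droplet of volume $v$ outside $Z$, and let $s=|F\cap T|$. By Lemmas~\ref{lem:cut} and~\ref{lem:meanconvex}, the monotonicity of $\psi(s)/s$, and \eqref{eq:psi2},
\[
\F_Z(F)\ge\psi(s)+\beta(v-s)\ge\psi(v).
\]
Hence $I_C^\infty(v)\ge\psi(v)$.

The facet $C\cap\{x_N=1\}$ is a disk of radius $1/2$, so it carries a copy of $\frac1{2\theta}B^\lambda$. This copy has volume $a<\omega_N<v$ and energy $2N\theta a$. We put the rest of the liquid in $T$, outside the asymptotic cylinder $Z$. By Theorem~\ref{thm:NV} and \eqref{eq:psi1},
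\[
I_C(v)\le2N\theta a+\psi(v-a)\le\psi(v)-N\theta a<I_C^\infty(v).
\]
Now fix a generalized minimizer of volume $v$. By Theorem~\ref{thm:one} it consists of $E_0$ and of one possibly empty droplet $E_1$. After a translation, $E_1$ lies outside $Z$. The last inequality shows that $|E_0|>0$.

\medskip
\noindent\textbf{Step 4: some liquid goes to infinity.}
Suppose by contradiction that $E_1=\emptyset$. Set
\[
G=E_0\cap S_1,\qquad t=|E_0\setminus D|,\qquad u=|G|+t=v-|E_0\cap S_0|\ge\frac M\theta\ge\omega_N .
\]
We bound the energy from below by Lemmas~\ref{lem:cut} and~\ref{lem:meanconvex}. We bound it from above by keeping $E_0\cap S_0$ and moving the volume $u$ into $T$. This gives
\[
\F_C(E_0\cap S_0)+\F_Z(G)+\beta t\le I_C(v)\le\F_C(E_0\cap S_0)+\psi(u).
\]
We have $\F_Z(G)\ge|G|\,\psi(u)/u$, and $\beta>\psi(u)/u$ by \eqref{eq:psi2}. It follows that $t=0$, $|G|=u$ and $\F_Z(G)=\psi(u)$.

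The set $G$ is a bounded subset of $D$, so it has positive distance from $\partial Q$. Its dilations about the point $he_1$ by a factor $r$ close to $1$ therefore remain in $T$. Thus $\psi(r^Nu)\le r^n\psi(u)$, and the right derivative of $\psi$ at $u$ is at most $\frac nN\psi(u)/u$. By concavity,
\[
\psi(2u)\le\Big(2-\frac1N\Big)\psi(u).
\]
Together with \eqref{eq:psi3}, this gives $\psi(u)\le2N\sigma$. But \eqref{eq:psi1} gives $\psi(u)\ge\theta u/w\ge M>2N\sigma$, a contradiction.

Every generalized minimizer of volume $v$ therefore has length one. A subset of $\R^N\setminus C$ attaining $I_C(v)$ would be a generalized minimizer of length zero, so there is no such set.
\end{proof}

\end{document}
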